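# Codimension 4 and higher situations in a ring cavity with several coupled fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many transverse modes can become unstable at once in a cavity described by $N$ coupled Lugiato-Lefever equations. For two polarizations with common loss, detuning and diffraction, the maximum is known to be 3. We show that for $N$ fields with a common diffraction coefficient it is exactly $N(N+1)/2$, and that the ratios of the Turing wavenumbers can be chosen freely. With arbitrary diffraction coefficients it is exactly $N^2$. Both upper bounds hold for any losses and any local nonlinearity, and both are attained with Kerr nonlinearities. For a conservative medium with equal losses and $N\ge2$, codimension $N^2$ is possible if and only if both signs of diffraction are present. For two fields we give codimension 4 situations in closed form.

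## I. Introduction

The Lugiato-Lefever equation [1] is the basic model of transverse patterns in a driven Kerr cavity. When polarization is included [2,3], a homogeneous solution can lose stability to stationary (Turing) or oscillatory (Hopf) modes. Situations where several modes are critical together are the starting point for studying the competition between patterns.

Mártin and Hoyuelos [4] analyzed these situations for two circular polarizations with the same loss, detuning and diffraction. They located points of codimension 2 and 3 and excluded higher codimension in that model. Their argument uses the expression of the four eigenvalues by nested square roots.

Later work has treated less symmetric cavities. Hansson, Bernard and Wabnitz [5] obtained the eigenvalues for two polarizations with different detunings and dispersions, including opposite signs of dispersion, and identified three phase-matching conditions. Hill *et al.* [6] studied homogeneous perturbations for arbitrary self- and cross-phase modulation. Gain lobes of linearly coupled resonators are analyzed in [7,8]. To our knowledge, the maximal codimension has not been determined outside the model of [4], and no codimension 4 situation has been reported for two fields.

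Here we determine it for any number of fields. The first upper bound adapts a classical tool, the bialternate sum of a matrix [9,10]. The main new points are a stronger bound when all diffraction coefficients have one sign, and the constructions which show that the bounds are attained. These use the opening of eigenvalue crossings into instability bubbles according to Krein signature, as described by MacKay [11] and Kirillov [12]. The idea of building a matrix from its eigenvectors along a plane curve comes from the theory of determinantal representations [13,14]. The version needed here is proved in Appendix C.

## II. The system

We consider a ring cavity with plane mirrors and plane wave pumps, in which $N$ field envelopes interact. They may be polarizations, carrier frequencies or mode families. Each has its own diffraction coefficient $h_j\neq0$.

Coefficients of opposite sign are suggested by chiral media, where only one circular polarization may be negatively refracted [15]. In the temporal version of the model they describe one normal and one anomalous mode family with matched group velocities [5].

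## III. Equations

The most general equations we consider are

$$
\partial_tA_j=F_j-\gamma_jA_j+ih_j\nabla_\perp^2A_j+\mathcal N_j(A,\bar A),\qquad j=1,\dots,N, \tag{1}
$$

where the $\mathcal N_j$ are smooth functions containing the detunings, linear couplings and nonlinearities.

We call the cavity *conservative* if $\gamma_j=1$ for all $j$ and $\mathcal N_j=i\,\partial\mathcal V/\partial\bar A_j$ with $\mathcal V$ real. The common cavity loss is then the only dissipation. It is a *Kerr cavity* if, in addition, $\mathcal V=-A^\dagger\Theta A+\mathcal V_4$, where $\Theta$ is Hermitian and $\mathcal V_4$ is a form of degree two in $A$ and two in $\bar A$.

The simplest Kerr cavity has only self- and cross-phase modulation:

$$
\partial_tA_j=F_j-(1+i\Theta_j)A_j+ih_j\nabla_\perp^2A_j+i\sum_lG_{jl}|A_l|^2A_j, \tag{2}
$$

with $G$ real and symmetric. The model of [4] is the case $N=2$, $h_1=h_2$, $\Theta_1=\Theta_2$ and

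$$
G_{11}=G_{22}=1-\bar B/2,\qquad G_{12}=1+\bar B/2, \tag{3}
$$

where $\bar B$ is a real material parameter.

## IV. Homogeneous solutions and stability analysis

Let $q=k^2$. Perturbations of wavenumber $k$ of a stationary homogeneous solution evolve with a real $2N\times2N$ matrix

$$
L(q)=L_0+qL_1 ,
$$

where $L_1$ is diagonalizable with eigenvalues $\pm ih_j$. Negative values of $q$ describe the same solution with the signs of all the $h_j$ reversed.

We say that the solution is *at threshold* if all eigenvalues $\lambda$ of $L(q)$ have $\operatorname{Re}\lambda\le0$ for every $q>0$, and all have $\operatorname{Re}\lambda<0$ for at least one $q>0$. A *critical mode* is a pair $(k,\omega)$, with $k>0$ and $\omega\ge0$, such that $i\omega$ is an eigenvalue of $L(k^2)$. There are $n_T$ Turing modes ($\omega=0$) and $n_H$ Hopf modes ($\omega>0$). Following [4], we call $n_T+n_H$ the *codimension*.

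For a conservative cavity, let $X_{jl}=\partial^2\mathcal V/\partial\bar A_j\partial A_l$ and $Y_{jl}=\partial^2\mathcal V/\partial\bar A_j\partial\bar A_l$ at the solution. Using the perturbation and its conjugate as variables, we find $\lambda=-1-iz$, where $z$ is an eigenvalue of

$$
\Omega(q)=\sigma(qP+H),\qquad
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
H=-\begin{pmatrix}X&Y\\ \bar Y&\bar X\end{pmatrix}, \tag{4}
$$

and $P=\operatorname{diag}(h_1,\dots,h_N,h_1,\dots,h_N)$. Thus $\operatorname{Re}\lambda=\operatorname{Im}z-1$.

The matrix $H$ is Hermitian and satisfies $\tau\bar H\tau=H$, where $\tau$ exchanges the two blocks. We call such matrices *admissible*. For real $q$, the spectrum of $\Omega$ is invariant under $z\to\bar z$ and under $z\to-z$.

For Eq. (2) we choose the phases so that the solution is $A_j=\sqrt{I_j}$, and define

$$
M_{jl}=G_{jl}\sqrt{I_jI_l},\qquad \delta_j=\Theta_j-\sum_lG_{jl}I_l,\qquad \Delta_j=\delta_j+h_jq .
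$$

Any intensities can be obtained, with the pumps $F_j=(1+i\delta_j)\sqrt{I_j}$. We have $X=M-\operatorname{diag}\delta$ and $Y=M$. Separating real and imaginary parts shows that the numbers $(\lambda+1)^2$ are the eigenvalues of $\Delta(2M-\Delta)$, where $\Delta=\operatorname{diag}\Delta_j$.

## V. Determination of the number of critical modes

The following two bounds are derived in Appendix A.

**Result 1.** *Let $\nu$ be the number of pairs $j<l$ with $|h_j|=|h_l|$. Every homogeneous solution of (1) at threshold satisfies*

$$
n_T\le N,\qquad n_H\le N(N-1)-\nu .
$$

*The codimension is therefore at most $N^2$, and at most $N(N+1)/2$ if all $|h_j|$ are equal.*

For $N=2$ and $h_1=h_2$ this gives the bound 3 of [4], now for arbitrary losses, detunings, couplings and nonlinearities.

Unequal coefficients leave room for twice as many Hopf modes. The next result limits the use of that room when all of them have the same sign.

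**Result 2.** *Consider a conservative cavity at threshold, with all $h_j$ of the same sign. If*

$$
\operatorname{Re}\lambda<1\quad\text{for all eigenvalues of }L(q),\ q\le0, \tag{5}
$$

*then $n_H\le N(N-1)/2$, so the codimension is at most $N(N+1)/2$. Even without (5), codimension $N^2$ is impossible for $N\ge2$. In particular, for two fields the codimension is at most 3.*

Condition (5) allows the cavity with reversed diffraction to be unstable, provided its gain is less than twice the loss. It holds if the threshold is taken over both signs of $q$, as in the marginal stability diagrams of [4]. It also holds if $\|Y\|<2$, because the anti-Hermitian part of $\Omega$ has norm $\|Y\|$.

## VI. Codimension 4

With opposite signs of diffraction, two fields already exceed codimension 3.

**Result 3.** *For every $\bar B$ with $2/3\le\bar B<2$, Eqs. (2) and (3), with suitable detunings, pumps and $h_1h_2<0$, have a threshold with two Turing and two Hopf modes at four different wavenumbers.*

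This range includes the electronic response, $\bar B=2/3$, and molecular orientation, $\bar B=3/2$.

To derive it, choose $s>2$ such that

$$
\left(\frac{2+\bar B}{2-\bar B}\right)^2=\frac{s(1+s^2)}{(s-2)(2s+1)} . \tag{6}
$$

This is possible because the left side is at least 4, while the right side equals $34/9$ at $s=4$ and tends to infinity with $s$. Put $n=1+s^2$ and $\mu=s/(s-2)$, and choose the intensities so that

$$
M_{11}=\frac{2s+1}{\sqrt n},\qquad M_{22}=\frac1{\sqrt n}.
$$

Equation (6) then gives $M_{12}^2=\mu$. Finally, take

$$
h_1=1,\qquad h_2=-\mu,\qquad \delta_2=2M_{22}-\mu\delta_1 ,
$$

so that $\Delta_2=2M_{22}-\mu\Delta_1$ for all $q$.

Let $u_j=1+\Delta_j(\Delta_j-2M_{jj})$ and $u=(u_1+u_2)/2$. The characteristic equation, equivalent to the one in [5], is

$$
\lambda^4+4\lambda^3+(4+2u)\lambda^2+4u\lambda+T=0,\qquad T=u_1u_2-4\mu\Delta_1\Delta_2 . \tag{7}
$$

By the Routh-Hurwitz criterion, all roots have negative real part if $u$, $T$ and $u^2+4u-T$ are positive.

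Our choice gives $u_2=1-\mu\Delta_1\Delta_2$, and hence $T=(u_1+4)u_2-4$. It follows that

$$
u^2+4u-T=r^2,\qquad r=\tfrac12(u_2-u_1)-2 .
$$

In the variable $x=\Delta_1/[\sqrt n\,(s-2)]$ we have

$$
u_1+4=|1-2i-(s-2)(1-is)x|^2,\qquad u_2=|1-s(1+is)x|^2 .
$$

The product of the two complex factors is $f-2i$, with $f$ real. Therefore $T=f^2$. Explicitly,

$$
\begin{aligned}
f&=ns(s-2)x^2-2(s^2+s-1)x+1,\\
r&=2\left[n(s-1)x^2+(s^2-2s-1)x-1\right],\\
u&=n(s^2-2s+2)x^2-2(s^2-s-1)x+1 .
\end{aligned}
$$

The discriminant of $u$ is $-4(2s-1)^2$, so $u>0$. That of $f$ is $4(4s^3-2s^2+1)>0$, and $r$ has one root of each sign. The four roots are distinct because $f^2+r^2=u(u+4)>0$.

Away from these roots the solution is strictly stable. At the roots of $f$, Eq. (7) has the solution $\lambda=0$. At those of $r$ it has the solutions $\lambda=\pm i\sqrt u$. The corresponding values $k^2=\sqrt n\,(s-2)x-\delta_1$ are all positive if $\delta_1$ is sufficiently negative. This proves Result 3.

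As an example, take $s=3$ ($\bar B\simeq0.697$), $h_2=-3$ and $\delta_1=-1$. Then

$$
k_T^2=1+\sqrt{10}\,\frac{11\pm\sqrt{91}}{30},\qquad
k_H^2=1+\sqrt{10}\,\frac{-1\pm\sqrt{21}}{20},
$$

and the modes alternate in the order Hopf, Turing, Hopf, Turing.

## VII. Codimension $N(N+1)/2$ and $N^2$

Both bounds are attained for every $N$. The first is attained in the direct $N$-field analogue of the model of [4] (Appendix B).

**Result 4.** *Let $h=\pm1$, and let $\kappa_1,\dots,\kappa_N$ be any distinct positive numbers. For every small $\epsilon>0$ there are a symmetric matrix $G$ with positive entries, a common detuning and pumps such that Eq. (2), with all $h_j=h$, has a threshold of codimension $N(N+1)/2$. Its critical wavenumbers are*

$$
k_{T,j}^2=\frac{\kappa_j}{\epsilon},\qquad
k_{H,jl}^2=\frac{\kappa_j+\kappa_l}{2\epsilon}+O(\epsilon),\quad j<l .
$$

All ratios between Turing wavenumbers can thus be prescribed exactly, for instance to impose hexagonal resonances.

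The second bound is attained with linear coupling and four-wave mixing terms (Appendix C).

**Result 5.** *For every $N\ge2$ and every $m$ with $1\le m\le N-1$, there is a Kerr cavity with exactly $m$ negative diffraction coefficients that has a threshold with $N$ Turing and $N(N-1)$ Hopf modes, at $N^2$ different wavenumbers.*

In both constructions the growth rates of the critical modes can be varied independently, so their number is also a codimension in parameter space. Both are stable for all $q\le0$. The cavities of Result 5 therefore satisfy every hypothesis of Result 2 except the common sign, and one field of the opposite sign is enough.

## VIII. Conclusions

The maximal codimension of a homogeneous threshold is as follows.

| Class of cavities | Two fields | $N$ fields |
|---|---|---|
| Eq. (1), common diffraction coefficient | 3 | $N(N+1)/2$ |
| Conservative, one sign of diffraction | 3 | $N(N+1)/2$, under (5) |
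| Eq. (1), arbitrary diffraction | 4 | $N^2$ |

Each entry is an upper bound that is attained by a Kerr cavity. The limit 3 found in [4] thus depends on the common diffraction coefficient, and it can be exceeded with the same nonlinearity.

These results concern the linear stability of a given homogeneous solution. They do not decide which pattern is selected, or whether that solution is reached by raising the pump from zero. For $N\ge3$ we have not determined the maximum in the second row without condition (5), and we do not identify a material with the Kerr coefficients of Result 5.

## Appendix A: Derivation of the upper bounds

### 1. Arbitrary nonlinearity (Result 1)

Let $\lambda_a$ be the eigenvalues of $L(q)$, and set

$$
T(q)=\prod_a\lambda_a,\qquad R(q)=\prod_{a<b}(\lambda_a+\lambda_b).
$$

The polynomial $T=\det L$ has degree $2N$.

The function $R$ is the determinant of the map $v\wedge w\mapsto Lv\wedge w+v\wedge Lw$, which acts on a space of dimension $N(2N-1)$ and is affine in $q$. The coefficient of $q$ is diagonalizable. Its eigenvalues are the pairwise sums of the list $\pm ih_1,\dots,\pm ih_N$, and $N+2\nu$ of these sums vanish. The degree of $R$ is at most the rank of this coefficient, so

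$$
\deg R\le2N(N-1)-2\nu .
$$

Neither $T$ nor $R$ vanishes at a strictly stable value of $q$.

At threshold $T\ge0$ for $q>0$, because the real eigenvalues are nonpositive and even in number. Each Turing mode is therefore at least a double root of $T$, and $n_T\le N$.

Now let $\pm i\omega$, with $\omega>0$, be eigenvalues at $q_0>0$. Near $q_0$ the characteristic polynomial splits into analytic factors, one for each distinct eigenvalue of $L(q_0)$. Accordingly, $R$ splits into analytic factors indexed by pairs of eigenvalue clusters. If $\lambda_1,\dots,\lambda_d$ is the cluster near $i\omega$, the factor that pairs it with its conjugate is, up to a constant sign,

$$
\prod_{a\le d}(-2\operatorname{Re}\lambda_a)\prod_{a<b\le d}|\lambda_a+\bar\lambda_b|^2
$$

for real $q$. It is nonnegative and vanishes at $q_0$, so it vanishes at least to second order. Different frequencies give different factors. Hence $2n_H\le\deg R$.

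### 2. One sign of diffraction (Result 2)

For $0\le t\le1$ let $p_t(z,q)=\det[z-\sigma(qP+tH)]$. This polynomial is real and even in $z$. We count the complex solutions $(\omega,q)$ of

$$
p_t(\omega+i,q)=p_t(\omega-i,q)=0 \tag{A.1}
$$

in the strip $|\operatorname{Im}\omega|<1$. For $t=1$, the critical modes are real solutions.

*The solutions are bounded, uniformly in $t$.* Otherwise there is a sequence of solutions with $|q|\to\infty$. By Gershgorin's theorem, each of $z_\pm=\omega\pm i$ is within a bounded distance of $\beta q$ for some eigenvalue $\beta$ of $\sigma P$. It is the same $\beta$ for both, since $z_+-z_-=2i$.

Along a subsequence $\beta$ is fixed, $t$ converges, $z_\pm-\beta q\to\zeta_\pm$, and the unit eigenvectors converge to vectors in $E=\ker(\sigma P-\beta)$. Projecting the eigenvalue equation onto $E$ shows that $\zeta_\pm$ are eigenvalues of the compression of $t\sigma H$ to $E$. Since the $h_j$ have one sign, $\sigma$ is a scalar on $E$. The compression is then Hermitian, which contradicts $\zeta_+-\zeta_-=2i$.

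*No solution has $|\operatorname{Im}\omega|=1$.* For such a solution one of $z_\pm$ is real. For that real $z$ we have $\det(z\sigma-tH-qP)=0$, with $P$ definite and $z\sigma-tH$ Hermitian, so $q$ is real. The other of $z_\pm$ has imaginary part $\pm2$. This is impossible for $t=0$. For $t>0$ it gives an eigenvalue of $\Omega(q/t)$ with imaginary part $2/t\ge2$, which is excluded by the threshold condition and (5).

*The strip contains $2N^2$ solutions.* By the two previous steps and Rouché's theorem in $\mathbb C^2$, their number, with multiplicity, is finite and independent of $t$. At $t=0$ the curves are unions of the lines $\omega+i=\beta_aq$ and $\omega-i=\beta_bq$, where the $\beta_a$ are the numbers $\pm h_j$. Two such lines with $\beta_a\ne\beta_b$ meet at

$$
\omega=i\,\frac{\beta_a+\beta_b}{\beta_a-\beta_b}.
$$

This point is in the strip exactly when $\beta_a\beta_b<0$, which holds for $2N^2$ ordered pairs.

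*Counting at $t=1$.* Since $p_1$ is even in $z$, the difference of the two polynomials in (A.1) is divisible by $\omega$. Moreover $p_1(i,q)$ has degree $2N$. The solutions with $\omega=0$ therefore have total multiplicity at least $2N$.

Each Hopf mode gives two real solutions $(\pm\omega,q)$, and both are multiple. Indeed, at a simple real solution the map $(\omega,q)\mapsto p_1(\omega+i,q)$ from $\mathbb R^2$ to $\mathbb C$ would have an invertible derivative. The equation $p_1(\omega+iy,q)=0$ would then have real solutions with $q>0$ and $y>1$, contrary to the threshold condition. We conclude that

$$
2N+4n_H\le2N^2,
$$

which is the stated bound.

Finally, suppose that the codimension is $N^2$, without assuming (5). By part 1, the critical modes exhaust the roots of $T$ and $R$. No eigenvalue then reaches the imaginary axis for $q\le0$, and by continuity the solution is stable there. So (5) holds, and $N^2\le N(N+1)/2$. This is false for $N\ge2$.

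## Appendix B: Derivation of parameters for codimension $N(N+1)/2$

### 1. Opening of a crossing

We label the coordinates in (4) by $a=\pm1,\dots,\pm N$, so that $\sigma_{aa}=\operatorname{sign}a$.

Suppose that $\Omega_0(q)=\sigma(qP+H_0)$, with $H_0$ admissible, has real affine eigenvalues $\ell_a(q)=-\ell_{-a}(q)$, with slopes $\beta_a$ and polynomial eigenvectors $v_a(q)$. A *node* $e=(q_e,z_e)$ is a point where two of these lines cross. We assume that no three lines meet. The *mirror* of $e$ is the node $(q_e,-z_e)$.

Replace $H_0$ by $H_0+K$, with $K$ small and admissible. Let $z_1,z_2$ be the two eigenvalues near the node of lines $a$ and $b$. The function $D(q,K)=(z_1-z_2)^2/4$ is real and analytic, and

$$
D(q,0)=\tfrac14(\beta_a-\beta_b)^2(q-q_e)^2 .
$$

Near $q_e$ it therefore has a unique minimum. Its position $q_e(K)$ and its value $-g_e(K)$ are analytic in $K$. Since $z_1+z_2$ is real, if $g_e>0$ the largest imaginary part of the pair is $\sqrt{g_e}$, and it is reached only at $q_e(K)$. Mirror nodes have the same $g_e$ and $q_e(K)$. We need two kinds of nodes.

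*(i) Two eigenvectors of opposite signature.* Suppose that at the node, after normalization, $v_a^\dagger\sigma v_a=1$, $v_b^\dagger\sigma v_b=-1$ and $v_a^\dagger\sigma v_b=0$. The dual left eigenvectors are $v_a^\dagger\sigma$ and $-v_b^\dagger\sigma$. Differentiating the eigenvalue equations shows that $\sigma P$ reduces to $\operatorname{diag}(\beta_a,\beta_b)$ in this basis. With $K_{ab}=v_a^\dagger Kv_b$, the usual reduction to a $2\times2$ matrix gives

$$
D=\tfrac14\left[(\beta_a-\beta_b)(q-q_e)+K_{aa}+K_{bb}\right]^2-|K_{ab}|^2
$$

up to third order terms in $(q-q_e,K)$. Hence

$$
g_e=|K_{ab}|^2+O(\|K\|^3),\qquad
q_e(K)=q_e-\frac{K_{aa}+K_{bb}}{\beta_a-\beta_b}+O(\|K\|^2). \tag{B.1}
$$

*(ii) A Jordan block with unit eigenvector $v$.* The adjugate of $z_e-\Omega_0(q_e)$ is a nonzero multiple of $vv^\dagger\sigma$. To first order in $K$, the determinant of $z_e-\Omega_0(q_e)-\sigma K$ is thus a nonzero multiple of $v^\dagger Kv$. To the same order it is a nonzero multiple of $D(q_e,K)$. Hence

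$$
g_e=c_e\,v^\dagger Kv+O(\|K\|^2),\qquad c_e\in\mathbb R\setminus\{0\}. \tag{B.2}
$$

For bounded real $q$ and small $K$, the eigenvalues away from the nodes remain simple, and therefore real. In both applications below, the Gershgorin discs have real centers and are disjoint for large $|q|$, uniformly for small $K$. The eigenvalues are then real there too.

Suppose that all $q_e>0$ and that we achieve

$$
g_e(K)=\epsilon^2\quad\text{at every node.} \tag{B.3}
$$

Then $H=(H_0+K)/\epsilon$ is at threshold, and it is stable for $q\le0$. Each node with $z_e=0$ gives one Turing mode, since there $z_1=-z_2$. Each remaining mirror pair gives one Hopf mode. The wavenumbers are given by $k^2=q_e(K)/\epsilon$.

### 2. Common diffraction (Result 4)

Take $H_0$ diagonal, with $\ell_j=h(q-\kappa_j)$. The nodes are the crossings of lines $j$ and $-l$, at $q=(\kappa_j+\kappa_l)/2$, and all are of kind (i). They comprise $N$ nodes with $z_e=0$ and $N(N-1)/2$ mirror pairs.

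In Eq. (2), write $\delta_j=-h\kappa_j/\epsilon+M_{jj}+d_j$. Then $H=(H_0+K)/\epsilon$, where $K/\epsilon$ is linear in $(M,d)$, with $K_{jj}=K_{-j,-j}=\epsilon d_j$ and $K_{j,-l}=-\epsilon M_{jl}$. By (B.1),

$$
\frac{g_{jl}}{\epsilon^2}=M_{jl}^2+O(\epsilon),\qquad
\frac{q_{jl}(K)-(\kappa_j+\kappa_l)/2}{\epsilon}=-\frac{d_j+d_l}{2h}+O(\epsilon).
$$

Both expressions are analytic in $(\epsilon,M,d)$. We require the first to equal 1 for $j\le l$, and the second to vanish for $j=l$. At $\epsilon=0$ this system has the solution $M_{jl}=1$, $d=0$, with an invertible Jacobian. The implicit function theorem gives a solution $M_{jl}=1+O(\epsilon)$, $d=O(\epsilon)$. This yields (B.3) and the stated wavenumbers.

It remains to obtain a common detuning. The symmetric matrix $M+\operatorname{diag}\delta$ has positive off-diagonal entries. By the Perron-Frobenius theorem it has a positive eigenvector $(\sqrt{I_j})$, with some eigenvalue $\Theta$. With $G_{jl}=M_{jl}/\sqrt{I_jI_l}$, the eigenvalue equation reads $\delta_j=\Theta-\sum_lG_{jl}I_l$, as required.

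## Appendix C: Derivation of parameters for codimension $N^2$

A set of $2N$ lines $\pm\ell_j$ in general position has $N$ nodes on the axis and $N(N-1)$ mirror pairs. We must open all of them. A diagonal $H_0$ does not allow this, because crossings of equal signature remain stable. We therefore construct an $H_0$ for which the signature changes along each line, at Jordan blocks.

### 1. Choice of the lines and signatures

We first find lines $\ell_j$, exactly $m$ of them with negative slope $h_j$, and monic real polynomials $\pi_j$ of even degree. With $\ell_{-j}=-\ell_j$ and $\pi_{-j}=-\pi_j$, they will have these properties:

- **(a)** The $2N$ slopes are distinct, no three lines meet, all $q_e>0$, and only mirror nodes share an abscissa.
- **(b)** The zeros of $\pi_a$ are simple and occur at nodes of line $a$.
- **(c)** On both sides of the node of lines $a$ and $b$, sufficiently close to it, $\pi_a\pi_b<0$.

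We start with positive slopes and give line $j$ a sign $\eta_j(q)$, which may change only at its nodes. We need $\eta_j=-\eta_l$ on both sides of each *difference node* $\ell_j=\ell_l$, and $\eta_j=\eta_l$ on both sides of each *sum node* $\ell_j=-\ell_l$. We also need $\eta_j(-\infty)=\eta_j(+\infty)$.

*Difference nodes.* We build auxiliary lines $y=\alpha_jx+b_j$ whose signs are opposite on both sides of every crossing. At a crossing, the two opposite outgoing signs may be assigned in either order.

Begin with two crossing lines of opposite signs. Suppose that the rightmost crossing so far involves the two top lines; the case of the two bottom lines is symmetric. Add a steep descending line that crosses all the others, from top to bottom, to the right of all earlier crossings. Give it any initial sign, and assign the outgoing signs of the previous rightmost crossing so that the top line has the opposite one. At each new crossing but the last, let the new line leave with the sign opposite to that of the next line it meets. The rightmost crossing now involves the two bottom lines, so the process can continue.

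The number of minus signs does not depend on $x$. Since each added line has a free initial sign, this number can be made equal to $m$. Translate $x$ so that all crossings have $x>0$, and label the lines so that $b_1>\dots>b_N$.

*Sum nodes.* Put $\ell_j=(1+\vartheta\alpha_j)q+b_j$, with $\vartheta>0$ small. The difference nodes are the auxiliary crossings, placed at $q=x/\vartheta$. The abscissas $s_{jl}$ of the sum nodes are close to $-(b_j+b_l)/2$. Line $j$ therefore meets $s_{j1}<\dots<s_{jN}$ first, and its difference nodes afterwards.

Let $\chi_j$ and $\chi_{N+j}$ be the signs of auxiliary line $j$ at its right and left ends, respectively. Set $\eta_j=\chi_j$ before $s_{j1}$ and $\eta_j=\chi_{j+l}$ just after $s_{jl}$. Beyond $s_{jN}$, follow the auxiliary signs. Lines $j$ and $l$ then both have the sign $\chi_{j+l-1}$ just before $s_{jl}$, and both have $\chi_{j+l}$ just after it. Also $\eta_j(\pm\infty)=\chi_j$.

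A small generic perturbation preserves the order of the nodes on each line. Together with a translation of $q$, it gives (a). Let $\pi_j$ be the monic polynomial with a simple zero at each sign change of $\eta_j$, and replace $\ell_j$ by $\chi_j\ell_j$. Then (b) and (c) hold, and exactly $m$ slopes $h_j$ are negative.

### 2. Construction of $H_0$

Write $\deg\pi_a=2d_a$. By (b) and (c), at each node either both polynomials vanish or neither does. In the first case we call the node *marked*. There are $\sum_ad_a$ marked nodes.

At a marked node $\pi_a'\pi_b'<0$, and we name the lines so that $\pi_a'(q_e)>0$. Consider rows $f=(f_a)$ of complex polynomials satisfying

$$
f_a(q_e)=w\rho_e\,f_b(q_e),\qquad \rho_e=\sqrt{-\pi_a'(q_e)/\pi_b'(q_e)}, \tag{C.1}
$$

at every marked node, where $w$ is a complex number.

For $\deg f_a<d_a$, this is a square linear system. At $w=0$ it says that $f_a$ vanishes at the $d_a$ zeros of $\pi_a$ where $\pi_a'>0$, so it has only the zero solution. Its determinant is thus a nonzero polynomial in $w$. Fix $w$ with $|w|=1$ at which it does not vanish.

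For each index $c$ there is then a unique solution of (C.1) with $f_a=\delta_{ca}q^{d_a}+{}$terms of degree less than $d_a$. Let $V(q)$ be the matrix with these solutions as rows, and let $v_a(q)$ be its columns. At a marked node,

$$
v_a(q_e)=w\rho_e\,v_b(q_e). \tag{C.2}
$$

At the mirror node, $-b$ plays the role of $a$ and $\rho_e$ is inverted. Conditions (C.1) are therefore invariant under $f_a\mapsto\bar f_{-a}$. By uniqueness, $v_{-a}=\tau\bar v_a$ for real $q$.

Consider the rational matrix functions $\sum_av_av_a^\dagger/\pi_a$ and $\sum_a\ell_av_av_a^\dagger/\pi_a$ of real $q$. By (C.2) their residues cancel in pairs, so they are polynomials. Their behavior at infinity gives

$$
\sum_a\frac{v_av_a^\dagger}{\pi_a}=\sigma,\qquad
\sum_a\frac{\ell_a\,v_av_a^\dagger}{\pi_a}=qP+\sigma H_0\sigma , \tag{C.3}
$$

which defines a constant Hermitian matrix $H_0$. It is admissible, because $v_{-a}=\tau\bar v_a$ and $\ell_a/\pi_a$ is unchanged by $a\to-a$.

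The first identity shows that $V$ is invertible away from the marked abscissas, and that

$$
v_a^\dagger\sigma v_b=\pi_a\delta_{ab}. \tag{C.4}
$$

The second then gives $\Omega_0v_a=\ell_av_a$. No $v_a$ vanishes at a real point, since otherwise $\pi_a$ would have a double zero.

By (c) and (C.4), unmarked nodes are of kind (i). At a marked node, differentiating the eigenvalue equations and using (C.2) gives

$$
(\Omega_0-z_e)(v_a'-w\rho_ev_b')=(\beta_a-\beta_b)v_a\ne0 ,
$$

so the node is of kind (ii).

### 3. Independence of the nodes

To an unmarked node associate the matrices $v_bv_a^\dagger$ and $v_av_b^\dagger$. To a marked node associate $v_av_a^\dagger$. All are evaluated at $q_e$. We show that these matrices are linearly independent over $\mathbb C$.

Suppose that $\sum_eE_e=0$, where $E_e$ is a combination of the matrices of node $e$. Each $E_e\sigma$ commutes with $\Omega_0(q_e)$. Hence

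$$
S(q)=\sum_e\frac{E_e\sigma}{q-q_e}\quad\text{satisfies}\quad
[\Omega_0(q),S(q)]=\Big[\sigma P,\sum_eE_e\sigma\Big]=0 .
$$

It follows that $Sv_a=\phi_av_a$, where $\phi_a=v_a^\dagger\sigma Sv_a/\pi_a$ is rational and tends to zero at infinity. Since $v_a$ has no real zeros, $\phi_a$ can only have simple poles, located at abscissas $q_0$ of nodes. There

$$
(\operatorname{Res}_{q_0}\phi_a)\,v_a(q_0)=\sum_{e:\,q_e=q_0}E_e\sigma v_a(q_0).
$$

By (C.4), only an unmarked node on line $a$ contributes to the right side. Its contribution is a multiple of the other eigenvector $v_b$, which is independent of $v_a$. So every residue vanishes, $\phi_a=0$, and $S=0$.

The matrices $E_e$ with a common abscissa thus add up to zero. Their ranges lie in different eigenspaces, so each $E_e=0$. The matrices of a single node are independent, and the claim follows.

Now prescribe a real number $x_e$ for each node, equal at mirror nodes. By the independence just proved, there is a complex matrix $K$, linear in $x$, such that

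$$
K_{ab}=K_{ba}=x_e\ \ \text{(unmarked nodes)},\qquad v^\dagger Kv=x_e\ \ \text{(marked nodes)},
$$

with the normalizations of Appendix B. These equations are preserved by $K\to K^\dagger$ and by $K\to\tau\bar K\tau$. Averaging over the two operations makes $K(x)$ admissible.

### 4. Threshold and Kerr coefficients (Result 5)

Set $x_e=\epsilon\xi_e$ at unmarked nodes and $x_e=\epsilon^2\xi_e$ at marked nodes. By (B.1) and (B.2), the functions $g_e/\epsilon^2$ are analytic in $(\epsilon,\xi)$, and

$$
\frac{g_e}{\epsilon^2}=
\begin{cases}
\xi_e^2+O(\epsilon), & e\text{ unmarked},\\
c_e\xi_e+Q_e+O(\epsilon), & e\text{ marked},
\end{cases}
$$

where $Q_e$ is a quadratic form in the unmarked variables only.

At $\epsilon=0$ all these functions equal 1 if $\xi_e=1$ at unmarked nodes and $\xi_e=(1-Q_e)/c_e$ at marked nodes. Counting mirror nodes once, the Jacobian is triangular with nonzero diagonal. The implicit function theorem gives (B.3) for all small $\epsilon>0$. By Appendix B and property (a), $H=(H_0+K)/\epsilon$ is at threshold, with $N$ Turing and $N(N-1)$ Hopf modes at different wavenumbers.

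It remains to realize the blocks $X,Y$ of this $H$ by a Kerr cavity. Choose $\varphi$ such that $e^{-2i\varphi}Y_{11}$ is real. Let $Z$ be the symmetric matrix $e^{-2i\varphi}Y$ with its $(1,1)$ entry halved, and take

$$
\mathcal V_4=\operatorname{Re}\Big(A_1^2\sum_{j,l}Z_{jl}\bar A_j\bar A_l\Big).
$$

At $A=(e^{i\varphi},0,\dots,0)$ we have $\partial^2\mathcal V_4/\partial\bar A_j\partial\bar A_l=Y_{jl}$. The Hermitian matrix $\Theta_{jl}=\partial^2\mathcal V_4/\partial\bar A_j\partial A_l-X_{jl}$ gives the required $X$. The pumps $F_j=A_j-i\,\partial\mathcal V/\partial\bar A_j$ make this field a stationary solution. This proves Result 5.
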